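\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\bb}{\mathrm b}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal HWI and HSI inequalities for Boolean entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal homogeneous HWI inequality for the Microstates Boolean entropy and Fisher information. It refines the logarithmic Sobolev inequality of C\'ebron and Pan and answers a question of theirs. The Otto--Villani form holds when the Fisher information is at most $(2+\sqrt{2/3})^2$ times the squared Wasserstein distance, and fails beyond this threshold. Without homogeneity, we determine the best bound up to absolute constants everywhere, and up to a factor $1+o(1)$ in every asymptotic regime. We solve the HSI problem exactly: the extremal measures have four atoms. The same measures are the worst case at every step of the entropic Boolean central limit theorem. We also prove explicit entropic Berry--Esseen bounds without symmetry, and a two-sided Wasserstein bound for symmetric measures of finite variance.
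\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\noindent\textbf{Boolean entropy and Fisher information.}
The limit in the central limit theorem for the Boolean convolution $\uplus$ of Speicher and Woroudi \cite{SW} is the Rademacher law $\bb=\frac12(\delta_{-1}+\delta_1)$. An entropy adapted to this convolution was found by Pan as a large deviation rate function. C\'ebron and Pan \cite{CP} obtained the matching Fisher information by differentiating it along the Boolean heat flow. For a symmetric probability measure $\mu$ with finite second moment $m_2(\mu)$, these two \emph{Microstates} quantities are
\[
\Gamma(\mu)=\int\log|x|\,d\mu(x),\qquad
\Psi(\mu)=\iint\frac{\log x^2-\log y^2}{x^2-y^2}\,d\mu(x)d\mu(y).
\]
Their versions relative to $\bb$ are
\[
\Gamma(\mu|\bb)=\tfrac12(m_2(\mu)-1)-\Gamma(\mu),\qquad \Psi(\mu|\bb)=\Psi(\mu)+m_2(\mu)-2 .
\]
The same paper introduces the \emph{Non-microstates} Fisher information $\Psi^*(\mu|\bb)=\int(x-1/x)^2d\mu$ and the Stein discrepancy $D^*(\mu|\bb)=(\int(x^2-1)^2d\mu)^{1/2}$.

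\medskip
\noindent\textbf{Functional inequalities.}
Write $W_2=W_2(\mu,\bb)$ and $D^*=D^*(\mu|\bb)$. The Talagrand and logarithmic Sobolev inequalities of \cite{CP} are the first two links of the chain
\[
W_2^2\le 2\Gamma(\mu|\bb)\le\Psi(\mu|\bb)\le\Psi^*(\mu|\bb).
\]
That paper also proves analogues of the HWI inequality of Otto and Villani \cite{OV} and of the HSI inequality of Ledoux, Nourdin and Peccati \cite{LNP}:
\begin{equation}\label{eq:old}
2\Gamma(\mu|\bb)\le 2W_2\sqrt{\Psi^*(\mu|\bb)}-W_2^2,\qquad
2\Gamma(\mu|\bb)\le (D^*)^2\log\Big(1+\frac{\Psi^*(\mu|\bb)}{(D^*)^2}\Big).
\end{equation}
Both involve the larger information $\Psi^*$, so neither contains the logarithmic Sobolev inequality. Whether an inequality of HWI type holds for $\Psi$ is left open in \cite{CP}, where a positive answer is expected.

The logarithmic Sobolev inequality and the Otto--Villani inequality are both \emph{homogeneous}: they bound the ratio of the entropy to $W_2^2$ by a function of the ratio of the Fisher information to $W_2^2$. Our main result (Thm.~\ref{thm:HWI}) is the best inequality of this kind. For $u>0$ let
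\begin{equation}\label{eq:whj}
\omega(u)=(\sqrt u-1)^2,\qquad h(u)=u-1-\log u,\qquad j(u)=\frac{2\log u}{u-1}+u-3,
\end{equation}
and define a concave function $\kappa$ on $[0,\infty)$ by
\begin{equation}\label{eq:kappa}
\kappa(t)=t\quad(t\le1),\qquad
\kappa\Big(\frac{j(u)}{\omega(u)}\Big)=\frac{h(u)}{\omega(u)}\quad(u>1),\qquad
\kappa(t)=\frac t2+\frac23\quad\Big(t\ge\frac83\Big).
\end{equation}
The middle formula covers $1<t<8/3$. We prove that
\[
2\Gamma(\mu|\bb)\le W_2^2\,\kappa\Big(\frac{\Psi(\mu|\bb)}{W_2^2}\Big)\le\Psi(\mu|\bb),
\]
and that $\kappa$ cannot be lowered at any $t\ge1$. In particular
\[
\Gamma(\mu|\bb)\le\tfrac14\Psi(\mu|\bb)+\tfrac13W_2^2 .
\]
It follows that the first inequality in \eqref{eq:old} remains true with $\Psi$ in place of $\Psi^*$ when $\Psi(\mu|\bb)\le(2+\sqrt{2/3})^2W_2^2$, and that this threshold is exact (Cor.~\ref{cor:OV}). In general it fails, even up to a multiplicative constant.

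For very large ratios a non-homogeneous bound takes over (Thm.~\ref{thm:log}): with $M=\max(1,m_2(\mu)-1)$,
\[
2\Gamma(\mu|\bb)\le W_2^2+W_2^2\log\Big(1+\frac{M\,\Psi(\mu|\bb)}{W_2^4}\Big).
\]
From these two bounds, and the dilated logarithmic Sobolev inequality when $W_2\ge1$, we obtain the largest entropy compatible with given bounds on $W_2$ and $\Psi(\mu|\bb)$. It is determined up to absolute constants in the whole range, and up to a factor $1+o(1)$ as the parameters leave compact sets (Thm.~\ref{thm:profile}).

For the Stein discrepancy our answer is exact (Thm.~\ref{thm:HSI}). Among all measures with given $m_2$, $D^*$ and $\Psi$, the relative entropy is maximal for a symmetric measure with four atoms. This bound is at least as strong as the second inequality in \eqref{eq:old}.

\medskip
\noindent\textbf{Berry--Esseen inequalities.}
Let $\mu$ be centered with variance one, and let $\mu_n$ be the dilation of $\mu^{\uplus n}$ by $1/\sqrt n$. Rates in the L\'evy distance were obtained in \cite{AS,S}, and the optimal exponents were found by Maejima and Sakuma \cite{MS}. In \cite{CP}, the bound $\sqrt{(m_4-1)/n}$ is proved for $W_1(\mu_n,\bb)$, and for $W_2(\mu_n,\bb)$ if $\mu$ is symmetric. For symmetric $\mu$ with $m_4,m_{-2}<\infty$, it is also shown there that $\Gamma(\mu_n|\bb)=O(n^{-1}\log n)$ and $\Psi(\mu_n|\bb)=O(n^{-1/2})$.

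Pan \cite[Thm.~1.3]{P} then proved that if $m_4<\infty$ and $\Gamma(\mu)>-\infty$, then
\begin{equation}\label{eq:Pan}
\Gamma(\mu_n|\bb)=\Big(\frac{\sigma^2}2+o(1)\Big)\frac{\log n}n,\qquad \sigma^2:=m_4-1-m_3^2 .
\end{equation}
He also proved $\Psi(\mu_n|\bb)=(2\sigma^2+o(1))n^{-1}\log n$ for symmetric $\mu$ with $m_4,\Psi(\mu)<\infty$ \cite[Thm.~1.4]{P}. The mere failure of the Otto--Villani form for $\Psi$ can also be deduced from these two asymptotics and the $W_2$ bound of \cite{CP}.

Those asymptotics concern a fixed measure as $n\to\infty$. We identify the exact worst case for each $n$, given $m_4$ and the initial entropy or Fisher information (Thm.~\ref{thm:worst}). We also prove, for all $n\ge1$ and without symmetry (Thm.~\ref{thm:BE}),
\[
\Gamma(\mu_n|\bb)\le\frac{(1+\sigma^2)\Gamma(\mu|\bb)+\frac12\sigma^2\log n+\frac14m_3^2}{n+\sigma^2},
\]
where none of the three coefficients can be lowered. A companion bound extends Pan's asymptotics for $\Psi$ to non-symmetric measures. Finally, for symmetric $\mu$ and with no fourth moment (Thm.~\ref{thm:W}),
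\[
\tfrac12L_n\le W_2(\mu_n,\bb)^2\le2L_n,\qquad L_n:=\int\frac{(x^2-1)^2}{x^2+n}\,d\mu(x).
\]

\subsection*{Organisation of the paper}
Section~\ref{sec:HWI} contains the HWI inequalities and the proofs of their optimality. In Section~\ref{sec:HSI} we prove a sign change lemma and deduce the HSI inequality. Section~\ref{sec:CLT} is devoted to the central limit theorem.

\subsection*{Notations}
Throughout, $\mu$ is a probability measure on $\R$ with finite second moment, and $m_k=m_k(\mu)$ are its moments. We write $\mu^{(2)}$ for its image under $x\mapsto x^2$, and $\mu^{\mathrm s}$ for the symmetric measure with the same image. For non-symmetric $\mu$ we define $\Gamma$, $\Psi$, $\Psi^*$ and $D^*$ by the formulas above, so that they take the same values at $\mu$ and $\mu^{\mathrm s}$. We abbreviate
\[
H=H(\mu)=2\Gamma(\mu|\bb),\qquad I=I(\mu)=\Psi(\mu|\bb),\qquad W^2=W(\mu)^2=\int(|x|-1)^2d\mu(x).
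\]
Since $|x|-1$ is, up to sign, the distance from $x$ to $\{-1,1\}$, we have $W\le W_2(\mu,\bb)$. For symmetric $\mu$ there is equality, by coupling $x$ with its sign. We set
\[
R_\mu(s)=\int\frac{d\mu(x)}{x^2+s},\qquad s>0 .
\]
The Cauchy transform is $G_\mu(z)=\int(z-x)^{-1}d\mu(x)$, and the self-energy $K_\mu=z-1/G_\mu$ is additive under $\uplus$.

\section{The Microstates HWI inequality}\label{sec:HWI}

\subsection{Integral representations}
The expressions of $\Psi$ and $\Gamma$ through $R_\mu$ come from \cite{CP} and \cite[Section~2]{P}. We rewrite them so that the Fisher information appears as a linear functional plus a square. Put $\nu=\mu^{(2)}$, $h(0)=j(0)=+\infty$, and
\[
g(s)=R_\mu(s)-\frac1{1+s},\qquad f(s)=g(s)+\frac{m_2-1}{(1+s)^2}.
\]

\begin{lemma}\label{lem:rep}
We have $W^2=\int\omega\,d\nu$, $\Psi(\mu)=\int_0^\infty R_\mu^2\,ds$, and
\begin{gather}
f(s)=\int\frac{(u-1)^2}{(u+s)(1+s)^2}\,d\nu(u),\qquad H=\int h\,d\nu=\int_0^\infty f\,ds,\label{eq:H}\\
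I=\int j\,d\nu+\int_0^\infty g^2\,ds=\int_0^\infty\Big(\frac{2f}{1+s}+g^2\Big)ds.\label{eq:I}
\end{gather}
\end{lemma}

\begin{proof}
The formula for $W^2$ is the definition. The one for $\Psi$ follows from
\[
\frac{\log u-\log u'}{u-u'}=\int_0^\infty\frac{ds}{(u+s)(u'+s)}.
\]
Next,
\[
\frac1{u+s}-\frac1{1+s}+\frac{u-1}{(1+s)^2}=\frac{(u-1)^2}{(u+s)(1+s)^2}.
\]
The integral of this nonnegative function is $h(u)$ against $ds$, and $j(u)$ against $2\,ds/(1+s)$. This gives \eqref{eq:H} and the second equality in \eqref{eq:I}. For the first one, integrate $R_\mu^2=g^2+2R_\mu/(1+s)-(1+s)^{-2}$ and add $m_2-2$.
\end{proof}

With $u=r^2=e^{2y}$ we have $h-\omega=2(r-1-\log r)\ge0$ and $j-h=2(y\coth y-1)\ge0$. So the lemma already contains the inequalities $W^2\le H\le I$ of \cite{CP}.

\subsection{The optimal homogeneous inequality}
Let $B=h/\omega$ and $T=j/\omega$, extended continuously by $B(1)=2$ and $T(1)=8/3$. The next lemma rests on a Rolle argument from the theory of Chebyshev systems \cite{KS}.

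\begin{lemma}\label{lem:kappa}
The formulas \eqref{eq:kappa} define a continuous, increasing and concave function on $[0,\infty)$. It satisfies $\kappa(t)\le\min(t,\frac t2+\frac23)$, and $B(u)\le\kappa(T(u))$ for all $u>0$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $u=r^2=e^{2y}$. Taylor's formula for $\log r$ gives the first identity below. The second follows from $2h-j=2e^y(\cosh y-y/\sinh y)$ and $\omega=2e^y(\cosh y-1)$:
\[
B(u)=1+2\int_0^1\frac{(1-\tau)\,d\tau}{(1-\tau+\tau r)^2},\qquad
2B(u)-T(u)=1+\frac{1-y/\sinh y}{\cosh y-1}.
\]
Hence $B$ is a decreasing bijection from $(0,\infty)$ onto $(1,\infty)$, and $T(u)\to1$ as $u\to\infty$. Moreover
\begin{equation}\label{eq:43}
1\le 2B-T\le\tfrac43 .
\end{equation}
Indeed, the upper bound is equivalent to $4\sinh y\le3y+\frac12\sinh2y$ for $y\ge0$, which holds term by term for the power series. Define a continuous function $k$ on $[0,\infty)$ by
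\[
k(\beta)=\beta\quad(\beta\le1),\qquad k(B(u))=T(u)\quad(u\ge1),\qquad k(\beta)=2\beta-\tfrac43\quad(\beta\ge2).
\]

\textbf{Step 2.} We show that $k$ is convex on $(1,2)$. Let $\theta=u\frac d{du}$ and $Q(\theta)=\theta^2(\theta-\frac12)(\theta-1)$. This operator annihilates $1$, $\log u$, $\sqrt u$ and $u$, hence also $h$ and $\omega$. Using $Q(\theta)(F\log u)=\log u\;Q(\theta)F+Q'(\theta)F$ with $F=2/(u-1)$, we find
\[
Q(\theta)j=\frac{u\,N(u)}{(u-1)^5},\qquad N(u)=6u(u^2+5u+2)\log u-(u-1)(19u^2+28u+1).
\]
Since $N(1)=0$ and
\[
\frac d{du}\,\frac{N(u)}{6u(u^2+5u+2)}=\frac{(u-1)^4(3u-1)}{3u^2(u^2+5u+2)^2},
\]
we have $Q(\theta)j>0$ on $(1,\infty)$.

Take $1<u_1<u_2<u_3$, and let $\ell$ be the affine function that agrees with $k$ at $B(u_1)$ and $B(u_2)$. The smooth function $\Phi=j-\omega\,\ell(B)$ has a double zero at $1$ and vanishes at $u_1$ and $u_2$. It satisfies $Q(\theta)\Phi=Q(\theta)j$. Suppose that $\Phi(u_3)\le0$.

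We have $(\theta-a)F=u^{a+1}(u^{-a}F)'$. Thus, if $F$ has $m\ge1$ zeros in $[1,z)$, counted with multiplicity, and $F(z)\le0$, then Rolle's theorem and the mean value theorem give $z'\in(1,z)$ such that $(\theta-a)F$ has $m-1$ zeros in $[1,z')$ and is nonpositive at $z'$. Applying this four times, we find a point of $(1,\infty)$ where $Q(\theta)\Phi\le0$, a contradiction. Hence $k(B(u_3))>\ell(B(u_3))$. As $B$ is decreasing, this is the required convexity.

\textbf{Step 3.} On $[1,2]$ we have $k(\beta)\ge\beta$, because $j\ge h$, and $k(\beta)\ge2\beta-\frac43$, by \eqref{eq:43}. So the right derivative of $k$ at $1$ is at least $1$, and its left derivative at $2$ is at most $2$. Therefore $k$ is a convex increasing bijection of $[0,\infty)$, and it lies above both lines. Its inverse is $\kappa$. Finally, $T(u)=k(B(u))$ for $u\ge1$. For $u<1$ we have $B(u)>2$, and $T(u)\ge k(B(u))$ is \eqref{eq:43}.
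\end{proof}

\begin{theorem}[Optimal HWI inequality]\label{thm:HWI}
If $W(\mu)>0$ and $\Psi(\mu)<\infty$, then
\begin{equation}\label{eq:HWI}
2\Gamma(\mu|\bb)\le W^2\,\kappa\Big(\frac{\Psi(\mu|\bb)}{W^2}\Big)\le\min\Big(\Psi(\mu|\bb),\ \tfrac12\Psi(\mu|\bb)+\tfrac23W^2\Big).
\end{equation}
Conversely, for every $t\ge1$ there is a sequence of finitely supported symmetric measures along which $W\to0$, $I/W^2\to t$ and $H/W^2\to\kappa(t)$.
\end{theorem}

Thus every continuous function that can replace $\kappa$ in the first inequality is at least $\kappa$ on $[1,\infty)$, which is where the ratio $I/W^2$ lies. Since $\kappa$ is concave and $\kappa(0)=0$, the map $w\mapsto w\kappa(I/w)$ is nondecreasing. So \eqref{eq:HWI} also holds with $W_2(\mu,\bb)$ in place of $W$ when $\mu$ is not symmetric.

\begin{proof}
As $I<\infty$, we have $\nu(\{0\})=0$. Consider the probability measure $d\pi=\omega\,d\nu/W^2$. By Lemma~\ref{lem:kappa}, Jensen's inequality and \eqref{eq:I},
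\[
\frac H{W^2}=\int B\,d\pi\le\int\kappa(T)\,d\pi\le\kappa\Big(\int T\,d\pi\Big)\le\kappa\Big(\frac I{W^2}\Big).
\]

For the converse, let $\pi$ be a finitely supported probability measure on $(0,\infty)\setminus\{1\}$. For small $w>0$, let $\mu$ be the symmetric measure with
\[
\mu^{(2)}=\delta_1+w\int\frac{\delta_u-\delta_1}{\omega(u)}\,d\pi(u).
\]
Its function $g$ is $w$ times a fixed square integrable function. Hence
\begin{equation}\label{eq:test}
W^2=w,\qquad H=w\int B\,d\pi,\qquad I=w\int T\,d\pi+C_\pi w^2,\qquad C_\pi<\infty .
\end{equation}
It remains to approximate $(t,\kappa(t))$ by pairs $(\int T\,d\pi,\int B\,d\pi)$. For $1<t<8/3$ take $\pi=\delta_u$ with $u>1$ and $T(u)=t$. For $t=1$ let $u\to\infty$.

For $t\ge8/3$ and small $\eps$, take $\pi=(1-\lambda)\delta_{1+\eps}+\lambda\delta_\eps$, where $\lambda$ is chosen so that $\int B\,d\pi=\kappa(t)$. As $\eps\to0$ we have $B(\eps)\to\infty$, so $\lambda\to0$. Since $2B-T$ is bounded and equals $4/3$ at $1$, we get $\int T\,d\pi\to2\kappa(t)-\frac43=t$.
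\end{proof}

We can now say exactly when the Otto--Villani form is valid.

\begin{corollary}[Otto--Villani threshold]\label{cor:OV}
Let $t_0=(2+\sqrt{2/3})^2\approx7.93$. The inequality
\[
2\Gamma(\mu|\bb)\le2W\sqrt{\Psi(\mu|\bb)}-W^2
\]
holds whenever $\Psi(\mu|\bb)\le t_0W^2$. For every $t>t_0$, it fails for some symmetric measures with $\Psi(\mu|\bb)/W^2$ arbitrarily close to $t$.
\end{corollary}

\begin{proof}
We must show that, for $t\ge1$, the inequality $\kappa(t)\le2\sqrt t-1$ is equivalent to $t\le t_0$. For $t\ge8/3$ it reads $(\sqrt t-2)^2\le2/3$, which is equivalent to $t\le t_0$ in this range. At $t=1$ it is an equality.

For $1<t<8/3$ it reads $(h+\omega)^2\le4\omega j$ at a point $u=r^2>1$. Let $\ell=\frac{\log r}{r-1}\in[\frac2{r+1},1]$. Then $h+\omega=2(r-1)(r-\ell)$ and $j=r^2-3+\frac{4\ell}{r+1}$. So the claim becomes
\[
\ell^2-2\ell\Big(r+\frac2{r+1}\Big)+3\le0 .
\]
The left side decreases in $\ell$ for $\ell\le1$, and equals $-(\frac{r-1}{r+1})^2$ at $\ell=\frac2{r+1}$.
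\end{proof}

\begin{example}\label{ex}
Let $\mu$ be symmetric with $\mu^{(2)}=(1-p)\delta_1+p\delta_\eps$, where $0<p\le1$ and $0<\eps<1$. Then $0\le g(s)\le p/(\eps+s)$. Also $j(\eps)\le2\log\frac1\eps$, because $\eps\log\frac1\eps\le1-\eps$. Hence
\begin{equation}\label{eq:ex}
W^2=p\,\omega(\eps)\le p,\qquad H=p\,h(\eps)\ge p\Big(\log\frac1\eps-1\Big),\qquad p\,j(\eps)\le I\le2p\log\frac1\eps+\frac{p^2}\eps .
\end{equation}
For $\eps=p\to0$ we get $W^2\sim(D^*)^2\sim p$, $H\sim p\log\frac1p$ and $I\sim2p\log\frac1p$. So no inequality $H\le CW^\gamma I^{1-\gamma/2}$ with $\gamma>0$ can hold. Likewise, the second inequality in \eqref{eq:old} fails for $\Psi$, even up to a constant.
\end{example}

\subsection{The logarithmic inequality}
Theorem~\ref{thm:HWI} discards the square in \eqref{eq:I}. When $W$ is fixed and $I$ is large, this square gives a much better bound.

\begin{theorem}[Logarithmic HWI inequality]\label{thm:log}
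Let $M=\max(1,m_2(\mu)-1)$. For every $w>0$ with $w\ge W(\mu)^2$,
\[
2\Gamma(\mu|\bb)\le w+w\log\Big(1+\frac{M\,\Psi(\mu|\bb)}{w^2}\Big).
\]
\end{theorem}

One may take $w=W_2(\mu,\bb)^2$. One may also take $w=(D^*)^2$, since $\omega(u)\le(u-1)^2$. Note that $m_2\le(1+W)^2$, so $M\le3$ if $W\le1$, and $M=1$ if $W\le\sqrt2-1$.

\begin{proof}
We may assume $0<I<\infty$. By the Cauchy--Schwarz inequality, $(u-1)^2=\omega(u)(\sqrt u+1)^2\le\omega(u)(u+s)(1+1/s)$. So \eqref{eq:H} gives
\[
0\le f(s)\le\frac w{s(1+s)} .
\]
With $\delta(s)=(m_2-1)/(1+s)^2$ we have $f^2=g^2+2f\delta-\delta^2\le g^2+2Mf/(1+s)$. Hence $\int_0^\infty f^2\,ds\le MI$ by \eqref{eq:I}. For every $\eps>0$,
\[
H=\int_0^\eps f\,ds+\int_\eps^\infty f\,ds\le\sqrt{\eps MI}+w\log\Big(1+\frac1\eps\Big).
\]
Choose $\eps=w^2/(MI)$.
\end{proof}

This identifies the loss in the Otto--Villani form near equilibrium.

\begin{corollary}
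As $W\to0$, uniformly in $\mu$,
\[
\Gamma(\mu|\bb)\le\big(\tfrac12+o(1)\big)\,W\sqrt{\Psi(\mu|\bb)\log(1/W)},
\]
and the constant $\frac12$ is optimal.
\end{corollary}

\begin{proof}
Let $t=I/W^2\ge1$ and $\lambda=\log(1/W^2)$. For small $W$, Theorems~\ref{thm:HWI} and~\ref{thm:log} give
\[
\frac H{W\sqrt I}\le\min\Big(\frac{\sqrt t}2+\frac23,\ \frac{\lambda+1+\log2t}{\sqrt t}\Big)\le\sqrt{\lambda/2}+O(1).
\]
Here we used the first term for $t\le2\lambda$ and the second otherwise. Optimality follows from Example~\ref{ex} with $\eps=p$.
\end{proof}

\subsection{The entropy profile}
The best bound of HWI type, homogeneous or not, is by definition
\[
\mathcal H(w,J)=\sup\big\{2\Gamma(\mu|\bb):\ \mu\text{ symmetric},\ W_2(\mu,\bb)^2\le w,\ \Psi(\mu|\bb)\le J\big\}.
\]
Since $W^2\le I$, it suffices to consider $0<w\le J$. With $\bar w=\min(w,1)$, set
\[
\Theta(w,J)=\min\Big\{w\,\kappa\Big(\frac Jw\Big),\ w+\bar w\log\Big(1+\frac J{\bar w^2}\Big)\Big\}.
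\]

\begin{theorem}[Entropy profile]\label{thm:profile}
The ratio $\mathcal H/\Theta$ tends to $1$ as $w\to0$, uniformly in $J\ge w$, and as $J\to\infty$, uniformly in $w\le J$. On the whole range $0<w\le J$ it lies between two positive absolute constants.
\end{theorem}

\begin{proof}
Consider a sequence of pairs $(w,J)$ with $w\to0$ or $J\to\infty$. We may pass to subsequences freely.

\emph{Upper bound.} Theorem~\ref{thm:HWI} gives $\mathcal H\le w\kappa(J/w)$. If $w\le1$, then $J/w^2\to\infty$, and Theorem~\ref{thm:log} gives $\mathcal H\le w+w\log(1+3J/w^2)$. If $w\ge1$, then $J\to\infty$. The inequality $H\le I$ reads $-2\Gamma\le\Psi-1$. Applied to the dilation of $\mu$ that has $\Psi=1$, it gives $-2\Gamma(\mu)\le\log\Psi(\mu)$, as in \cite{CP}. Hence $\mathcal H\le w+2\sqrt w+\log(J+2)$. In both cases $\mathcal H\le(1+o(1))\Theta$.

\emph{Lower bound.} Fix $\delta\in(0,1)$. There are three cases.

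(a) $w\to0$ and $J/w\to t<\infty$. As in the proof of Theorem~\ref{thm:HWI}, choose $\pi$ with $\int T\,d\pi\le t+\delta$ and $\int B\,d\pi\ge\kappa(t)-\delta$. Apply \eqref{eq:test} with $w/(1+2\delta)$ in place of $w$. Since $t+\delta<(1+2\delta)t$, we eventually have $I\le J$. Thus $\mathcal H\ge w(\kappa(t)-\delta)/(1+2\delta)$, while $\Theta\le w(\kappa(t)+o(1))$.

(b) $w\le1$ and $J/w\to\infty$. Apply \eqref{eq:ex} with $p=w$ and
\[
\log\frac1\eps=\min\Big(\frac{(1-\delta)J}{2w},\ \log\frac{\delta J}{w^2}\Big)\longrightarrow\infty .
\]
Then $W^2\le w$, $I\le(1-\delta)J+\delta J=J$, and $H\ge(1-\delta-o(1))\Theta$.

(c) $w\ge1$ and $J\to\infty$. Let $\eps=1/(\delta J)$, $\gamma=(1-\delta)(w-1)$ and $\mu^{(2)}=(1-p)\delta_\eps+p\delta_{1+\gamma/p}$. For fixed $(w,J)$ with $\eps<1$, as $p\to0$,
\[
W^2\to\omega(\eps)+\gamma<w,\qquad I\to\eps^{-1}+\eps-2+\gamma<J,\qquad H\to h(\eps)+\gamma .
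\]
Hence $\mathcal H\ge\log(\delta J)-1+\gamma\ge(1-\delta-o(1))\Theta$.

Letting $\delta\to0$ proves the first assertion. On a set $\{w_0\le w\le J\le J_0\}$, the function $\Theta$ is continuous and positive, and $0<\mathcal H(w_0,w_0)\le\mathcal H\le J_0$. The second assertion follows.
\end{proof}

\section{The Microstates HSI inequality}\label{sec:HSI}

\subsection{Four-point laws}
Prescribing $m_2$ and $D^*$ is the same as prescribing $m=m_2$ and $v=m_4-m_2^2$. If $v=0$, these determine $\mu^{(2)}$. So we assume $0<v<\infty$. For $a\in(0,m)$, let $\mu^{[a]}$ be the symmetric measure with
\[
(\mu^{[a]})^{(2)}=p\delta_a+q\delta_c,\qquad c=m+\frac v{m-a},\qquad p=1-q=\frac v{v+(m-a)^2}.
\]
It has the same moments $m_2$ and $m_4$ as $\mu$, and
\[
2\Gamma(\mu^{[a]})=p\log a+q\log c,\qquad
\Psi(\mu^{[a]})=\frac{p^2}a+\frac{q^2}c+2pq\,\frac{\log c-\log a}{c-a}.
\]
Such measures are the usual extremals in linear moment problems \cite{KS}. The functional $\Psi$ is quadratic, and the following lemma is what allows us to treat it.

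\begin{lemma}[One sign change]\label{lem:cross}
We have
\[
R_\mu(s)-R_{\mu^{[a]}}(s)=\frac{\Delta(s)}{(a+s)^2(c+s)^2},\qquad
\Delta(s)=\int(u-c)^2(a-u)\,\frac{a+s}{u+s}\,d\mu^{(2)}(u).
\]
The function $\Delta$ is strictly decreasing unless $\mu^{\mathrm s}=\mu^{[a]}$.
\end{lemma}

\begin{proof}
Newton's interpolation formula at the nodes $a,c,c$ shows that
\[
\frac1{u+s}-\frac{(a-u)(u-c)^2}{(a+s)(c+s)^2(u+s)}
\]
is a polynomial of degree at most two in $u$. It therefore has the same integral against $\mu^{(2)}$ and $p\delta_a+q\delta_c$, which gives the formula. Next,
\[
(a-u)\frac{a+s}{u+s}=(a-u)+\frac{(a-u)^2}{u+s}
\]
is strictly decreasing in $s$ for $u\ne a$. So $\Delta$ is strictly decreasing unless $\mu^{(2)}$ is carried by $\{a,c\}$. In that case its mean determines it.
\end{proof}

If $a<a'$, the lemma applied to $\mu=\mu^{[a']}$ gives $\Delta<0$, that is, $R_{\mu^{[a']}}<R_{\mu^{[a]}}$. By Lemma~\ref{lem:rep} and the explicit formulas, as $a$ runs from $0$ to $m$, the function $\Psi(\mu^{[a]})$ decreases strictly from $+\infty$ to $1/m$, and $\Gamma(\mu^{[a]})$ increases strictly from $-\infty$ to $\frac12\log m$.

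By Jensen's inequality, $\Gamma(\mu)<\frac12\log m$ and $R_\mu(s)>1/(m+s)$, so that $\Psi(\mu)>1/m$. Hence, if $\Psi(\mu)<\infty$, there is a unique $\mu^{[a]}$ with the same Fisher information as $\mu$. We call it $\mu^\Psi$. If $\Gamma(\mu)>-\infty$, there is a unique $\mu^{[a]}$ with the same entropy. We call it $\mu^\Gamma$.

\subsection{The exact inequality}
We use the classical cut criterion (see \cite{KN}). Suppose that $\int_0^\infty e\,ds=0$, that $e>0$ on $(0,s_0)$ and $e<0$ on $(s_0,\infty)$, and that $\psi$ is nondecreasing with $e\psi$ integrable. Then
\begin{equation}\label{eq:cut}
\int_0^\infty e\psi\,ds=\int_0^\infty e\,(\psi-\psi(s_0))\,ds\le0,
\end{equation}
with strict inequality if $\psi$ is strictly increasing.

\begin{theorem}[Optimal HSI inequality]\label{thm:HSI}
Assume $m_2^2<m_4<\infty$ and $\Psi(\mu)<\infty$. Let $\mu^\Psi$ be the symmetric four-point law with the same $m_2$, $D^*$ and $\Psi$ as $\mu$. Then
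\[
\Gamma(\mu|\bb)\le\Gamma(\mu^\Psi|\bb),
\]
with equality if and only if $\mu^{\mathrm s}=\mu^\Psi$. Moreover $\Psi^*(\mu^\Psi|\bb)\le\Psi^*(\mu|\bb)$.
\end{theorem}

The bound is attained for every admissible value of $(m_2,D^*,\Psi)$. Applying the HSI inequality in \eqref{eq:old} to $\mu^\Psi$ and using the last assertion, we see that our bound never exceeds the one in \eqref{eq:old}.

\begin{proof}
Suppose $\mu^{\mathrm s}\ne\mu^\Psi$, and write $R=R_\mu$, $R_*=R_{\mu^\Psi}$. The function $e=R^2-R_*^2$ has integral zero and the sign of $\Delta$. By Lemma~\ref{lem:cross}, it is positive and then negative. The function $\psi=1/(R+R_*)$ is strictly increasing, and both entropies are finite since $H\le I$. By \eqref{eq:H} and \eqref{eq:cut},
\[
H(\mu)-H(\mu^\Psi)=\int_0^\infty(R-R_*)\,ds=\int_0^\infty e\psi\,ds<0 .
\]
Finally, $R>R_*$ near $0$, and $R(0+)=\int x^{-2}d\mu$.
\end{proof}

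\section{Berry--Esseen inequalities}\label{sec:CLT}

In this section $m_1(\mu)=0$ and $m_2(\mu)=1$. The same then holds for $\mu_n$. We assume symmetry only where it is stated.

\subsection{Comparison with the symmetrization}
We recall two standard facts (see \cite[Prop.~2.2]{Ma}, \cite{SW} and \cite[Section~2.2]{P}). First, a probability measure with mean $m$ and finite variance $v$ has self-energy $m+vG_\tau$ for some probability measure $\tau$. In particular $K_\mu=G_\rho$ for a probability measure $\rho$. Second, if $m_4<\infty$, then $\rho$ has mean $m_3$ and variance $\sigma^2=m_4-1-m_3^2$.

For $s>0$ and $n\ge1$, define
\[
Z(s)=-\frac{i\sqrt s}{K_\mu(i\sqrt s)},\qquad \xi_n(s)=\Re Z(s)+\frac{(\Im Z(s))^2}{\Re Z(s)+n}.
\]
Pan showed that $R_{\mu_n}(s)$ decreases with $n$ \cite[proof of Thm.~1.2]{P}. We need a different comparison.

\begin{lemma}\label{lem:xi}
We have $s\le\xi_n(s)\le\xi_1(s)$ and
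\begin{equation}\label{eq:Rn}
\frac sn\,R_{\mu_n}\Big(\frac sn\Big)=\frac{\xi_n(s)}{\xi_n(s)+n}.
\end{equation}
If $\mu$ is symmetric, then $\xi_n=\xi_1$. In general $R_{\mu_n}\le R_{(\mu^{\mathrm s})_n}$. If $m_4<\infty$, then
\begin{equation}\label{eq:xiup}
\xi_n(s)\le s+\sigma^2+\frac{m_3^2\,s}{n+s}.
\end{equation}
\end{lemma}

\begin{proof}
Let $z=i\sqrt s$. Since $\Im(1/G_\rho(z))\ge\Im z$, we have $\Re Z\ge s$, and the first claim follows. Next, $zG_{\mu^{\uplus n}}(z)=z/(z-nK_\mu(z))=Z/(Z+n)$. The real part of the left side is $sR_{\mu^{\uplus n}}(s)=\frac snR_{\mu_n}(\frac sn)$. Since $\Re\frac1{Z+n}=\frac1{\xi_n+n}$, we obtain \eqref{eq:Rn}.

If $\mu$ is symmetric, then $Z$ is real, so $\xi_n=\xi_1$. By \eqref{eq:Rn} with $n=1$, the measures $\mu$ and $\mu^{\mathrm s}$ have the same function $\xi_1$. The comparison with $\mu^{\mathrm s}$ now follows from $\xi_n\le\xi_1$.

If $m_4<\infty$, then $1/G_\rho(z)=z-m_3-\sigma^2G_\tau(z)$, so
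\[
Z=s+im_3\sqrt s+\sigma^2zG_\tau(z).
\]
The number $zG_\tau(z)$ is an average of the points $z/(z-x)$, which lie on the circle with diameter $[0,1]$. Hence $Z+n$ lies in the closed disc of radius $r=\sigma^2/2$ and center $\zeta=n+s+r+im_3\sqrt s$. Inversion maps it to the disc of center $\bar\zeta/(|\zeta|^2-r^2)$ and radius $r/(|\zeta|^2-r^2)$. Therefore
\[
\frac1{\xi_n+n}\ge\frac{\Re\zeta-r}{|\zeta|^2-r^2}=\frac{n+s}{(n+s)(n+s+\sigma^2)+m_3^2s},
\]
which is \eqref{eq:xiup}.
\end{proof}

Together with Lemma~\ref{lem:rep}, formula \eqref{eq:Rn} gives
\begin{equation}\label{eq:Hn}
H(\mu_n)=\int_0^\infty\Big(\frac{\xi_n}{\xi_n+n}-\frac s{s+n}\Big)\frac{ds}s,\qquad
\Psi(\mu_n)=n\int_0^\infty\Big(\frac{\xi_n}{\xi_n+n}\Big)^2\frac{ds}{s^2}.
\end{equation}

\subsection{Wasserstein distances}
Recall that $L_n=\int\frac{(x^2-1)^2}{x^2+n}\,d\mu(x)$.

\begin{theorem}[Two-sided Berry--Esseen bound]\label{thm:W}
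For all $n\ge1$, we have $W(\mu_n)^2\le2L_n$ and $W_1(\mu_n,\bb)\le\sqrt{8L_n}$. If $\mu$ is symmetric, then
\[
\tfrac12L_n\le W_2(\mu_n,\bb)^2\le2L_n .
\]
\end{theorem}

Since $nL_n$ increases to $m_4-1$, a symmetric measure satisfies $W_2(\mu_n,\bb)=O(n^{-1/2})$ if and only if $m_4<\infty$. A finite moment of order $2+\delta$, with $0\le\delta<2$, gives $L_n=o(n^{-\delta/2})$ by dominated convergence.

\begin{proof}
Let $\Lambda=\int\frac{(x^2-1)^2}{x^2+1}\,d\mu_n$. As $x^2+1\le(|x|+1)^2\le2(x^2+1)$, we have $\Lambda/2\le W(\mu_n)^2\le\Lambda$. Put $\xi=\xi_1(n)\ge n$. By \eqref{eq:H} and Lemma~\ref{lem:xi},
\begin{gather*}
L_n=(1+n)^2\Big(R_\mu(n)-\frac1{1+n}\Big)=\frac{(n+1)(\xi-n)}{n(\xi+1)},\\
\Lambda=4R_{\mu_n}(1)-2\le\frac{2(\xi-n)}{\xi+n}=\frac{2n(\xi+1)}{(n+1)(\xi+n)}\,L_n,
\end{gather*}
with equality if $\mu$ is symmetric. The factor in front of $L_n$ is nondecreasing in $\xi\in[n,\infty)$, from $1$ to $2n/(n+1)$. This proves the bounds on $W$ and $W_2$.

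Finally, let $X$ have law $\mu_n$, and let $S\in\{-1,1\}$ be its sign, with $S=1$ if $X=0$. Then $\mathbb E|X-S|\le W(\mu_n)$. The $W_1$ distance from the law of $S$ to $\bb$ is $|\mathbb ES|=|\mathbb E(S-X)|\le W(\mu_n)$. Hence $W_1(\mu_n,\bb)\le2W(\mu_n)$.
\end{proof}

\subsection{Entropic CLT}
The four-point laws of Section~\ref{sec:HSI} stay extremal along the whole sequence.

\begin{theorem}[Worst case]\label{thm:worst}
Assume $1<m_4<\infty$, and let $n\ge1$.
\begin{enumerate}
\item If $\Gamma(\mu)>-\infty$, then $\Gamma(\mu_n|\bb)\le\Gamma((\mu^\Gamma)_n|\bb)$.
\item If $\Psi(\mu)<\infty$, then $\Psi(\mu_n|\bb)\le\Psi((\mu^\Psi)_n|\bb)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mu_*$ be $\mu^\Gamma$ or $\mu^\Psi$, according to the case. By Lemma~\ref{lem:xi} we may assume that $\mu$ is symmetric, and also that $\mu\ne\mu_*$. Let $\alpha(s)$ and $\beta(s)$ be the functions $1/\xi_1$ of $\mu$ and $\mu_*$. They decrease in $s$, because $sR_\mu(s)=1/(1+\alpha(s))$ increases, and likewise for $\mu_*$. The difference $\beta-\alpha$ has the sign of $R_\mu-R_{\mu_*}$. By \eqref{eq:Hn},
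\begin{align*}
H(\mu_n)-H((\mu_*)_n)&=n\int_0^\infty\frac{\beta-\alpha}{(1+n\alpha)(1+n\beta)}\,\frac{ds}s,\\
\Psi(\mu_n)-\Psi((\mu_*)_n)&=n^2\int_0^\infty\frac{(\beta-\alpha)(2+n\alpha+n\beta)}{(1+n\alpha)^2(1+n\beta)^2}\,\frac{ds}{s^2}.
\end{align*}
In each case the relevant integral vanishes for $n=1$. By Lemma~\ref{lem:cross}, its integrand $e$ for $n=1$ is positive and then negative. The integrand for general $n$ is $e\psi$, where respectively
\[
\psi=\frac{(1+\alpha)(1+\beta)}{(1+n\alpha)(1+n\beta)},\qquad
\psi=\frac{(1+\alpha)^2(1+\beta)^2(2+n\alpha+n\beta)}{(1+n\alpha)^2(1+n\beta)^2(2+\alpha+\beta)}.
\]
Both expressions are symmetric in $\alpha,\beta$ and nonincreasing in each of them. This is clear for the first one. For the second one,
\[
\partial_\alpha\log\psi=\frac{2(n-1)}{(2+\alpha+\beta)(2+n\alpha+n\beta)}-\frac{2(n-1)}{(1+\alpha)(1+n\alpha)}\le0 .
\]
So $0<\psi\le1$ and $\psi$ is nondecreasing in $s$. We conclude by \eqref{eq:cut}.
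\end{proof}

We now give bounds in closed form, which also take the third moment into account.

\begin{theorem}[Entropic Berry--Esseen bounds]\label{thm:BE}
Assume $m_4<\infty$, and let $\sigma^2=m_4-1-m_3^2$. For all $n\ge1$,
\begin{align}
\Gamma(\mu_n|\bb)&\le\frac{(1+\sigma^2)\Gamma(\mu|\bb)+\frac12\sigma^2\log n+\frac14m_3^2}{n+\sigma^2},\label{eq:BEH}\\
\Psi(\mu_n|\bb)&\le\frac{2\sigma^2\log n+2(1+m_4)^2\,\Psi(\mu)}n.\label{eq:BEI}
\end{align}
\end{theorem}

\begin{proof}
For \eqref{eq:BEH} we may assume $H(\mu)<\infty$. Let
\[
P(x)=\frac{(n+\sigma^2)x}{x+n}-\frac{(1+\sigma^2)x}{x+1}=\frac{(n-1)\,x\,(x-\sigma^2)}{(x+n)(x+1)}.
\]
By \eqref{eq:Hn} and $\xi_n\le\xi_1$,
\[
(n+\sigma^2)H(\mu_n)\le(1+\sigma^2)H(\mu)+\int_0^\infty\big(P(\xi_n(s))-P(s)\big)\frac{ds}s .
\]
The function $P$ is nonpositive on $[0,\sigma^2]$, and nonnegative and nondecreasing on $[\sigma^2,\infty)$. Also $P'(x)\le n(n+\sigma^2)/(x+n)^2$. Hence \eqref{eq:xiup} gives
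\[
P(\xi_n(s))\le P(s+\sigma^2)+\frac{m_3^2s}{n+s}\cdot\frac{n(n+\sigma^2)}{(s+\sigma^2+n)^2}
\le P(s+\sigma^2)+\frac{m_3^2\,s\,(n+\sigma^2)^2}{(s+\sigma^2+n)^3}.
\]
The last term has integral $m_3^2/2$ against $ds/s$. The remaining integral is
\begin{align*}
\int_0^\infty\frac{P(s+\sigma^2)-P(s)}s\,ds
&=\int_0^\infty\Big(\frac n{s+\sigma^2+n}-\frac1{s+\sigma^2+1}-\frac{n+\sigma^2}{s+n}+\frac{1+\sigma^2}{s+1}\Big)ds\\
&=\sigma^2\log n+\log(1+\sigma^2)-n\log(1+\sigma^2/n)\le\sigma^2\log n .
\end{align*}
This proves \eqref{eq:BEH}.

For \eqref{eq:BEI}, we split the second integral in \eqref{eq:Hn} at $s=1$. For $s\le1$, \eqref{eq:xiup} gives $\xi_n\le m_4$, so
\[
\frac{\xi_n}{\xi_n+n}\le\frac{1+m_4}n\cdot\frac{\xi_1}{\xi_1+1}.
\]
This range contributes at most $(1+m_4)^2\Psi(\mu)/n$ to $\Psi(\mu_n)$. For $s\ge1$ we use $\xi_n\le\gamma s+\sigma^2$, where $\gamma=1+m_3^2/n$. Expanding the square, we see that this range contributes at most
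\[
n\int_1^\infty\frac{(\gamma s+\sigma^2)^2}{(\gamma s+n)^2}\,\frac{ds}{s^2}\le\gamma+\frac{2\gamma\sigma^2\log(n+1)}n+\frac{\sigma^4}n .
\]
Now $\Psi(\mu_n|\bb)=\Psi(\mu_n)-1$ and $\log(n+1)\le\min(n,1+\log n)$. Therefore
\[
n\Psi(\mu_n|\bb)\le2\sigma^2\log n+(1+m_4)^2\Psi(\mu)+m_3^2+2\sigma^2+2\sigma^2m_3^2+\sigma^4 .
\]
The last four terms add up to at most $2(m_4-1)+(m_4-1)^2\le(1+m_4)^2$. Since $\Psi(\mu)\ge1$, the proof is complete.
\end{proof}

\begin{remark}
None of the three coefficients in the numerator of \eqref{eq:BEH} can be lowered. For $\frac12\sigma^2$ this follows from \eqref{eq:Pan}.

For $\frac14$, take the centered law with atoms $e^y$ and $-e^{-y}$. It has $\sigma=0$, $m_3=2\sinh y$ and $\Gamma(\mu|\bb)=y\tanh y$. The measure $\mu_n$ is of the same type, with third moment $m_3/\sqrt n$. Hence $n\Gamma(\mu_n|\bb)\to m_3^2/4$, whereas $\Gamma(\mu|\bb)=o(m_3^2)$ as $y\to\infty$.

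For $1+\sigma^2$, take $\mu=\mu^{[a]}$ with $m=1$ and $v=\sigma^2$. Then $\xi_1(s)=s+vs/(s+ac)$. By \eqref{eq:Rn}, $\mu_n$ is the four-point law in which $v$ and $ac$ are replaced by $v/n$ and $ac/n$. As $a\to0$ we have $2\Gamma(\mu|\bb)\sim\frac v{1+v}\log\frac1{ac}$. So $\Gamma(\mu_n|\bb)/\Gamma(\mu|\bb)\to(1+\sigma^2)/(n+\sigma^2)$.
\end{remark}

The HWI inequality supplies the lower bound that matches \eqref{eq:BEI}. This removes the symmetry assumption from \cite[Thm.~1.4]{P}.

\begin{corollary}
If $m_4<\infty$ and $\Psi(\mu)<\infty$, then
\[
\Psi(\mu_n|\bb)=\big(2(m_4-1-m_3^2)+o(1)\big)\frac{\log n}n .
\]
\end{corollary}

\begin{proof}
The upper bound is \eqref{eq:BEI}. By \eqref{eq:HWI}, $\Psi(\mu_n|\bb)\ge4\Gamma(\mu_n|\bb)-\frac43W(\mu_n)^2$. The last term is $O(1/n)$ by Theorem~\ref{thm:W}. Since $H(\mu)\le I(\mu)<\infty$, Pan's asymptotics \eqref{eq:Pan} apply and give the lower bound.
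\end{proof}

\section*{Conclusion and outlook}
An HWI inequality does hold for the Microstates Boolean Fisher information, but its optimal form differs from the classical one. We have found it exactly among homogeneous inequalities, and we have solved the HSI problem and the worst case problem in the entropic central limit theorem exactly.

Two limitations remain. First, Theorem~\ref{thm:profile} determines $\mathcal H(w,J)$ at a fixed point only up to an absolute constant. We do not know its exact value or its extremal measures. Second, for non-symmetric measures we have used the Fisher information of the symmetrization. The non-symmetric quantity that \cite{CP} derives from the de Bruijn identity is different and is not treated here, nor is the multivariate case.

\end{document}
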